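\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pu}{\mathfrak{pu}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

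\title{Recovering C*-algebras from their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every abstract group isomorphism between the automorphism groups of two separable C*-algebras without representations of dimension 1 or 2 is implemented by a unique real $*$-isomorphism of the algebras. Without separability, it is implemented by a real $*$-isomorphism between essential ideals.
\end{abstract}

\maketitle

\section{Introduction}
We ask how much of a C*-algebra $A$ is encoded in its group of $*$-automorphisms $\Aut(A)$, taken as an abstract group. Since $A$ and its opposite algebra $A^{\op}$ have the same automorphisms, one can only hope to recover $A$ as a real C*-algebra. The model for such a result is Whittaker's theorem that a compact manifold is determined by its group of homeomorphisms \cite{whittaker}; see also \cite{filipkiewicz,rubin}. For operator algebras, most of the work has concerned the groups of unitary or invertible elements. Dye treated factors in \cite{dye}, and classes of simple nuclear C*-algebras were treated by K-theoretic methods in \cite{abg,gs}. A Lie theoretic approach to unitary groups was introduced by Chand and Robert \cite{chand-robert} and developed by Fogang Takoutsing and Robert \cite{ftr}. For automorphism groups, the closest result known to us is the very recent theorem of Aiello \cite{aiello} that the abstract group $\Aut(\mathcal O_n)$ determines $n$. Here we adapt the approach of \cite{ftr} to automorphism groups. We answer the question for all simple infinite dimensional C*-algebras, and for all separable C*-algebras whose irreducible representations have dimension at least 3.

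Let us say that a C*-algebra has \emph{no small representations} if it has no irreducible representation of dimension 1 or 2. A \emph{real $*$-homomorphism} is an $\R$-linear map that preserves products and adjoints. We write $\Inn_0(A)$ for the subgroup of $\Aut(A)$ generated by the inner automorphisms $\Ad e^x$, with $x\in A$ skewadjoint. Our C*-algebras need not be unital.

\begin{theorem}\label{idealthm}
Let $A$ and $B$ be C*-algebras with no small representations. Let $G$ and $H$ be groups such that
\[
\Inn_0(A)\subseteq G\subseteq \Aut(A),\qquad \Inn_0(B)\subseteq H\subseteq \Aut(B),
\]
and let $\alpha\colon G\to H$ be a group isomorphism. Then there exist a $G$-invariant essential ideal $I\subseteq A$, an $H$-invariant essential ideal $J\subseteq B$, and a real $*$-isomorphism $\phi\colon I\to J$ such that
\[
\alpha(\theta)|_J=\phi\circ\theta|_I\circ\phi^{-1}\qquad\text{for all }\theta\in G.
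\]
\end{theorem}

The passage to ideals cannot be avoided, since the compact operators $\mathbb K(\ell^2)$ and the bounded operators $\BB(\ell^2)$ have the same automorphism group.

The proof follows the plan of \cite{ftr}. We differentiate $\alpha$ along the unitary group of $A$, and then lift the resulting Lie homomorphism to a ring homomorphism by a theorem from \cite{bcm}. Two difficulties have to be overcome first. We do not know in advance that $\alpha$ takes inner automorphisms to inner ones. Also, the automatic continuity theorem used in \cite{ftr} requires a unit, a full square-zero element, and bounds on the length of sums of commutators, none of which we have. We show instead that $\alpha$ becomes continuous after composing with the members of a separating family of irreducible representations of $B$. Rather than writing a unitary near 1 as a short product of conjugates of a given element, we use such a product to cancel a single off-diagonal corner of that unitary.

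For separable algebras, the outer automorphisms force the two ideals to be everything.

\begin{theorem}\label{septhm}
Let $A$ and $B$ be separable C*-algebras with no small representations. Then the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Aut(A)\cong\Aut(B)$ as abstract groups.
\item $\Aut(A)\cong\Aut(B)$ as topological groups, in the point-norm topology.
\item There are decompositions $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ into ideals invariant under all automorphisms, such that $A_1\cong B_1$ and $A_2\cong B_2^{\op}$.
\end{enumerate}
In fact, for every group isomorphism $\alpha\colon\Aut(A)\to\Aut(B)$ there is a unique real $*$-isomorphism $\phi\colon A\to B$ such that $\alpha(\theta)=\phi\theta\phi^{-1}$ for all $\theta\in\Aut(A)$.
\end{theorem}

One-dimensional representations must be excluded, because $\mathbb K(\ell^2)$ and its unitization have the same automorphism group. For $M_2(\C)$ the uniqueness of $\phi$ fails; we do not study two-dimensional representations further.

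\begin{corollary}\label{simplecor}
Theorem \ref{septhm} remains true if, instead of being separable, $A$ and $B$ are both simple or both von Neumann algebras. In particular, let $A$ and $B$ be both simple or both factors, of dimension greater than 4. Then:
\begin{enumerate}[(i)]
\item $\Aut(A)\cong\Aut(B)$ as abstract groups if and only if $A\cong B$ or $A\cong B^{\op}$.
\item The group $\Aut(A)$ has trivial center. Its outer automorphism group has order 2 if $A\cong A^{\op}$, and is trivial otherwise.
\end{enumerate}
\end{corollary}

For factors, the corollary is close to Dye's theorem. For simple C*-algebras, it needs no nuclearity, regularity or classification hypothesis. It shows, for example, that the K-groups of an infinite dimensional simple C*-algebra are invariants of its abstract automorphism group, which recovers Aiello's theorem. Both cases in (ii) occur for separable simple C*-algebras, by \cite{phillips}.

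\emph{Notation conventions}: Ideals of C*-algebras are closed and two-sided. We write $\uu(A)$ for the real Lie algebra of skewadjoint elements of $A$. In the unitization of $A$, we let $\U_0(A)$ be the group generated by $\{e^x:x\in\uu(A)\}$, with the norm topology, and $\D(A)$ the subgroup generated by $\{e^{[x,y]}:x,y\in\uu(A)\}$. Thus $\Inn_0(A)=\Ad\U_0(A)$. Homomorphisms are extended to $1+A$ by $\phi(1+a)=1+\phi(a)$. We write $[X,Y]$ for the real span of the commutators $xy-yx$ with $x\in X$, $y\in Y$, and $(g,h)=ghg^{-1}h^{-1}$ for a group commutator. For a Hilbert space $\cH$, we set $\uu(\cH)=\uu(\BB(\cH))$ and $\pu(\cH)=\uu(\cH)/i\R1$. Standard results on C*-algebras that we use by name can be found in \cite{pedersen}.

\section{From abstract groups to Lie algebras}

We begin with some facts about Lie ideals. If $x$ and $y$ are skewadjoint elements of a C*-algebra, then
\begin{equation}\label{KS}
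[x,[x,y]]=0\quad\Longrightarrow\quad [x,y]=0,
\end{equation}
since $[x,y]$ is then normal and, by the Kleinecke--Shirokov theorem \cite{kleinecke}, quasinilpotent. Differentiation shows that a closed subspace of $\uu(A)$ invariant under $\Inn_0(A)$ is a Lie ideal of $\uu(A)$. The next lemma is due in essence to Herstein \cite{herstein}; see \cite{bks} for its C*-algebraic form.

\begin{lemma}\label{herstein}
Let $A$ be a C*-algebra.
\begin{enumerate}[(i)]
\item A closed subalgebra $T\subseteq A$ with $[T,A]\subseteq T$ contains the ideal generated by $[T,T]$.
\item Let $L$ be a closed Lie ideal of $\uu(A)$, and let $I$ be the ideal of $A$ generated by $[L,L]$. Then $[\uu(I),\uu(A)]\subseteq L$. An irreducible representation of $A$ vanishes on $I$ if and only if it maps $L$ into the scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $s,t\in T$ and $a,a'\in A$, we have $[s,t]a=[s,ta]-t[s,a]\in T$. Hence also $a'[s,t]a=[a',[s,t]a]+[s,t]aa'\in T$.

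(ii) The closed subspace $T=\{t\in A:[t,A]\subseteq L+iL\}$ contains $L+iL$, so $[T,A]\subseteq T$. It is a subalgebra, because $[st,a]=[s,ta]+[t,as]$. By (i), $I\subseteq T$, and the first claim follows on taking skewadjoint parts. If $\pi(I)=0$, then $\pi([l,[l,x]])=0$ for $l\in L$ and $x\in\uu(A)$. By \eqref{KS}, $\pi(l)$ commutes with $\pi(A)$, and so is a scalar. The converse is clear.
\end{proof}

Let $\dim\cH\geq 2$. The Lie algebra $\pu(\cH)$ is a dual Banach space, with separately weak* continuous bracket. Its center is zero, by \eqref{KS}. Its only weak* closed Lie ideals are $0$ and $\pu(\cH)$. Indeed, by Lemma \ref{herstein} (ii), a nonzero one contains the classes of all skewadjoint operators of finite rank and trace zero, and these are weak* dense.

\begin{lemma}\label{unique}
Let $\phi,\phi'\colon A\to\BB(\cH)$ be real $*$-homomorphisms with irreducible ranges, where $\dim\cH\geq 3$. Then each of them is linear or conjugate linear. If $\phi(x)-\phi'(x)$ is a scalar for all $x\in\uu(A)$, then $\phi=\phi'$.
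\end{lemma}
\begin{proof}
Let $(e_\lambda)$ be an approximate unit of $A$. The net $\phi(ie_\lambda)$ converges strongly to an operator $j$ such that $j\phi(a)=\phi(ia)=\phi(a)j$ for all $a$. So $j$ is a scalar, and $j=\pm i$. The same holds for $\phi'$.

Put $\epsilon=1$ if $\phi$ and $\phi'$ are of the same kind, and $\epsilon=-1$ otherwise. For selfadjoint $h$, the hypothesis gives $\phi'(h)=\epsilon\phi(h)+f(h)1$, where $f$ is a real linear functional. Comparing $\phi'(h)^2$ with $\phi'(h^2)$, we find that
\[
(1-\epsilon)\phi(h)^2+2\epsilon f(h)\phi(h)\in\C1 .
\]
By Kadison's transitivity theorem, some $\phi(h)$ has three distinct eigenvalues. So $\epsilon=1$. Then $f(h)=0$ whenever $\phi(h)$ is not a scalar. Such elements $h$ span the selfadjoint part of $A$, whence $f=0$.
\end{proof}

Suppose that $A$ has no small representations. The same is then true of its ideals and quotients. We record two consequences.
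\begin{enumerate}[(a)]
\item A real $*$-automorphism $\beta$ of $A$ that commutes with $\Inn_0(A)$ is the identity. Indeed, $\beta(x)-x$ is central for $x\in\uu(A)$, and Lemma \ref{unique} applies to $\sigma$ and $\sigma\beta$ for every irreducible representation $\sigma$.
\item If $K$ is a nonzero ideal of $A$, then $\Ad e^{[x,y]}\neq\id$ for some $x,y\in\uu(K)$. Otherwise, all these commutators would be central, and $K$ would be commutative by \eqref{KS}.
\end{enumerate}

Next we show that a commutation relation satisfied along a normal subgroup spreads to $\D(A)$. The use of Lie ideals to study closed normal subgroups is as in \cite{robertnormal}. For commuting automorphisms $\gamma_0,\gamma_1$ and a unitary $u$, put
\[
\kappa_{\gamma_0,\gamma_1}(u)=u\,\gamma_0(u)^*\,\gamma_1\gamma_0(u)\,\gamma_1(u)^* .
\]
A direct computation gives
\begin{equation}\label{kappa}
(\Ad u\circ\gamma_0\circ\Ad u^*,\ \gamma_1)=\Ad\kappa_{\gamma_0,\gamma_1}(u).
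\end{equation}

\begin{lemma}\label{spread}
Let $C$ be a C*-algebra, let $\Gamma$ be a group with $\Inn_0(C)\subseteq\Gamma\subseteq\Aut(C)$, and let $N$ be a normal subgroup of $\Gamma$. Let $\gamma_0,\gamma_1\in\Gamma$ satisfy $(m\gamma_0m^{-1},\gamma_1)=1$ for all $m\in N$. Let $\sigma$ be an irreducible representation of $C$, of dimension at least 3, such that $\sigma m\neq\sigma$ for some $m\in N$. Then $\sigma(\kappa_{\gamma_0,\gamma_1}(u))$ is a scalar for all $u\in\D(C)$.
\end{lemma}
\begin{proof}
Taking $m=1$, we see that $\gamma_0$ and $\gamma_1$ commute. Write $\kappa=\kappa_{\gamma_0,\gamma_1}$. Let $V$ be the norm closure of the group $\{u\in\U_0(C):\Ad u\in N\}$. By \eqref{kappa} and continuity, $\kappa(u)$ is central for all $u\in V$. Let
\[
L=\{x\in\uu(C):e^{tx}\in V\text{ for all }t\in\R\}.
\]
If $c$ is a differentiable curve in $V$ with $c(0)=1$, then $c'(0)\in L$, since $c(t/n)^n\to e^{tc'(0)}$. It follows that $L$ is a closed subspace. It is $\Gamma$-invariant, hence a Lie ideal. For $m\in N$ and $v\in\uu(C)$, the curve $c(t)=m(e^{tv})e^{-tv}$ lies in $V$, because $\Ad c(t)=(m,\Ad e^{tv})$. So $m(v)-v\in L$. By Lemma \ref{unique}, $\sigma(L)$ does not consist of scalars.

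Let $I$ be the ideal generated by $[L,L]$. It is $\Gamma$-invariant, and Lemma \ref{herstein} gives $\sigma(I)\neq0$ and $\D(I)\subseteq V$. Now let $u=\prod_{k=1}^n e^{[x_k,y_k]}\in\D(C)$. Choose an approximate unit $(e_\lambda)$ of $I$, and define $u_\lambda\in\D(I)$ by replacing $x_k$ and $y_k$ with $e_\lambda x_ke_\lambda$ and $e_\lambda y_ke_\lambda$. For each $\gamma\in\Gamma$, the irreducible representation $\sigma\gamma$ is nonzero on $I$, hence nondegenerate on $I$. Thus the unitaries $\sigma\gamma(u_\lambda)$ converge strongly to $\sigma\gamma(u)$. So $\sigma(\kappa(u))$ is the strong limit of the scalars $\sigma(\kappa(u_\lambda))$.
\end{proof}

Call $\rho\colon G\to[0,\infty)$ an \emph{invariant length} on a group $G$ if it is subadditive, $\rho(1)=0$, and $\rho(g)=\rho(g^{-1})=\rho(hgh^{-1})$ for all $g,h$. In this case $\rho((g,h))\leq 2\min(\rho(g),\rho(h))$. The following lemma is the source of continuity. The idea of producing neighborhoods of the identity out of commutators with a single element goes back to van der Waerden \cite{vdw}, and is used for unitary groups in \cite{chand-robert}.

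\begin{lemma}\label{corner}
Let $A$ be a C*-algebra, let $G$ be a group with $\Inn_0(A)\subseteq G\subseteq\Aut(A)$, and let $\rho$ be an invariant length on $G$. Suppose that $g\in G$ has roots in $G$ of arbitrarily small length. Let $\sigma$ be an irreducible representation of $A$, of dimension at least 3, such that $\sigma g\neq\sigma$. Then there exist positive contractions $a_0,a_1\in A$, with $a_0a_1=0$ and $\sigma(a_0)\neq0\neq\sigma(a_1)$, such that the automorphisms $\gamma_j=\Ad e^{ia_j}$ satisfy
\[
\rho\big((\Ad w\circ\gamma_0\circ\Ad w^*,\ \gamma_1)\big)\to0\qquad\text{as }w\to1\text{ in }\U_0(A).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{unique}, there is $v\in\uu(A)$ such that the element $d=g(v)-v$ has a nonscalar image under $\sigma$. After rescaling $v$, we may assume that the spectrum of $\sigma(d)$ contains points $i\lambda_0$ and $i\lambda_1$ with $\lambda_1-\lambda_0=1$. Functional calculus for $d$ gives positive contractions $e_j,f_j$ in the unitization of $A$, for $j=0,1$, such that
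\[
e_0e_1=0,\qquad e_jf_j=f_j,\qquad \sigma(f_j)\neq0,\qquad \|(d-i\lambda_j)e_j\|\leq\tfrac18 .
\]
Choose positive contractions $a_j\in f_jAf_j$ with $\sigma(a_j)\neq0$. For $y\in A$, put
\[
z(y)=e_1ye_0,\qquad x(y)=z(y)-z(y)^*,\qquad s(y)=z(y)+z(y)^* .
\]
We have $\|[d,z(y)]-iz(y)\|\leq\frac14\|y\|$. Taking adjoints and subtracting, we get
\begin{equation}\label{almosteigen}
\|[d,x(y)]-is(y)\|\leq\tfrac12\|y\| .
\end{equation}
Observe also that $f_1s(y)f_0=f_1yf_0$.

Let $\epsilon>0$. Choose $r\in G$ and $n\in\N$ with $r^n=g$ and $\rho(r)<\epsilon$. The element $v'=\sum_{k=0}^{n-1}r^k(v)$ satisfies $r(v')-v'=d$. Hence
\[
c_t:=r(e^{tv'})e^{-tv'}=1+td+O(t^2),\qquad \rho(\Ad c_t)=\rho((r,\Ad e^{tv'}))<2\epsilon .
\]
By \eqref{almosteigen}, we can fix $t>0$ so small that $c=c_t$ satisfies
\begin{equation}\label{derivative}
\|c\,x(y)c^*-x(y)-its(y)\|\leq\tfrac34t\|y\|\qquad\text{for all }y\in A .
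\end{equation}
Put $k(y)=ce^{x(y)}c^*e^{-x(y)}\in\U_0(A)$. Then $\rho(\Ad k(y))<4\epsilon$ for all $y$.

Consider the smooth map of real Banach manifolds
\[
F\colon A\times(1+A)\to A,\qquad F(y,w)=k(y)w-1-its(y)+ity .
\]
We have $F(0,1)=0$. By \eqref{derivative}, the partial derivative of $F$ in $y$ at $(0,1)$ differs from multiplication by $it$ by an operator of norm at most $\frac34t$. It is therefore invertible. By the implicit function theorem, for each $w\in\U_0(A)$ close enough to 1 there is $y\in A$ with $F(y,w)=0$. For this $y$,
\[
f_1k(y)wf_0=f_1F(y,w)f_0=0 .
\]
So the unitary $w'=k(y)w$ satisfies $a_1\cdot w'a_0w'^*=0$, and $\beta'=\Ad w'\circ\gamma_0\circ\Ad w'^*$ commutes with $\gamma_1$. Finally, $\Ad w\circ\gamma_0\circ\Ad w^*=\eta\beta'$, where $\eta=(\Ad k(y)^*,\beta')$ has length less than $8\epsilon$. Thus $(\eta\beta',\gamma_1)=(\eta,\gamma_1)$ has length less than $16\epsilon$.
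\end{proof}

\begin{theorem}\label{continuity}
Let $A$, $B$ and $\alpha\colon G\to H$ be as in Theorem \ref{idealthm}. Let $X$ be the class of irreducible representations $\pi$ of $B$ such that
\[
\|\pi\circ\alpha(\Ad w)-\pi\|\to0\qquad\text{as }w\to1\text{ in }\U_0(A).
\]
Then $\bigcap_{\pi\in X}\ker\pi=0$.
\end{theorem}
\begin{proof}
Let $K$ be this intersection, and suppose that $K\neq0$. For $\theta\in G$ we have $\theta\circ\Ad w\circ\theta^{-1}=\Ad\theta(w)$ and $\|\theta(w)-1\|=\|w-1\|$. Hence $X$ is closed under composition with elements of $H$, and $K$ is $H$-invariant. Consequently, $N=\alpha^{-1}(\Ad\D(K))$ is a normal subgroup of $G$.

The formula $\rho(\theta)=\|\alpha(\theta)-\id\|$ defines an invariant length on $G$. By (b), there are $x,y\in\uu(K)$ such that $g=\alpha^{-1}(\Ad e^{[x,y]})\in N$ is not the identity. The lengths of its roots $\alpha^{-1}(\Ad e^{[x,y]/n})$ tend to 0. Choose an irreducible representation $\sigma$ of $A$ with $\sigma g\neq\sigma$. Let $a_j$ and $\gamma_j$ be given by Lemma \ref{corner}, and put $h_j=\alpha(\gamma_j)$.

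We claim that $\pi(\kappa_{h_0,h_1}(u))$ is a scalar for every $u\in\D(B)$ and every irreducible representation $\pi\notin X$. Let $C$ be the ultrapower of $B$ along a free ultrafilter on $\N$. Let $\Pi$ be the representation of $C$ induced by $\pi$ on the ultrapower of its Hilbert space. It has dimension at least 3. It is irreducible, because by Kadison's transitivity theorem any unit vector for $\pi$ is carried to any other by an element of $B$ of norm at most 2. Let $\Gamma\subseteq\Aut(C)$ consist of the automorphisms induced by sequences in $H$; it contains $\Inn_0(C)$. The sequences $(\alpha(\Ad w_n))_n$, with $w_n\to1$ in $\U_0(A)$, induce a normal subgroup $N'$ of $\Gamma$. Regard $h_0$ and $h_1$ as constant sequences. By Lemma \ref{corner}, $(mh_0m^{-1},h_1)=1$ for all $m\in N'$. Since $\pi\notin X$, there are $\delta>0$, a sequence $w_n\to1$, and contractions $b_n\in B$ such that
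\[
\|\pi(\alpha(\Ad w_n)(b_n)-b_n)\|\geq\delta\qquad\text{for all }n.
\]
So $\Pi m\neq\Pi$ for some $m\in N'$. The claim now follows from Lemma \ref{spread}, by restricting to constant sequences.

Let $u\in\D(K)$. Then $\kappa_{h_0,h_1}(u)\in1+K$, so its image under any $\pi\in X$ is 1. Together with the claim, this shows that $\kappa_{h_0,h_1}(u)$ is central. By \eqref{kappa}, $\Ad u\circ h_0\circ\Ad u^*$ commutes with $h_1$. Applying $\alpha^{-1}$, we get
\[
(m\gamma_0m^{-1},\gamma_1)=1\qquad\text{for all }m\in N .
\]
We now use Lemma \ref{spread} a second time, for $A$, $G$, $N$ and $\sigma$. It says that $\sigma(\kappa_{\gamma_0,\gamma_1}(u))$ is a scalar for all $u\in\D(A)$. Take $u=e^{tz}$, where $z$ is a commutator of two skewadjoint elements, and differentiate at $t=0$. We find that
\[
\sigma\big((\id-\gamma_1)(\id-\gamma_0)(z)\big)\in\C1 .
\]
By linearity, this holds for every commutator $z$ in $A$. For $a\in A$ and $z=a_1aa_0=[a_1a,a_0]$, it reads
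\[
\sigma\big((1-e^{ia_1})a_1\cdot a\cdot a_0(1-e^{-ia_0})\big)\in\C1 .
\]
This operator has square zero, so it vanishes for all $a\in A$. But $\sigma$ is irreducible, and it is nonzero on both $(1-e^{ia_1})a_1$ and $a_0(1-e^{-ia_0})$. This is a contradiction.
\end{proof}

We can now differentiate.

\begin{corollary}\label{liehom}
In the setting of Theorem \ref{continuity}, let $\pi\in X$ act on $\cH$. There is a bounded Lie algebra homomorphism $\psi\colon\uu(A)\to\pu(\cH)$ such that
\[
\pi\circ\alpha(\Ad e^x)=\Ad e^{\psi(x)}\circ\pi\qquad\text{for all }x\in\uu(A).
\]
Either $\psi=0$ or the range of $\psi$ is weak* dense.
\end{corollary}
\begin{proof}
If $h\in\Aut(B)$ and $\|\pi h-\pi\|<1$, then $\pi h$ restricts on $\ker\pi$ to a $*$-homomorphism of norm less than 1, which must be zero. The same applies to $h^{-1}$, so $h(\ker\pi)=\ker\pi$. Since any neighborhood of 1 generates $\U_0(A)$, all of $\alpha(\Inn_0(A))$ leaves $\ker\pi$ invariant. We obtain a homomorphism $\U_0(A)\to\Aut(\pi(B))$. It is continuous for the operator norm, because $\pi\in X$.

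A continuous homomorphism of Banach--Lie groups induces a bounded homomorphism of their Lie algebras that intertwines the exponential maps (\cite{neeb}; see \cite[Theorem 2.1]{ftr}). In our case, the latter takes values in the $*$-derivations of $\pi(B)$. By the Kadison--Sakai theorem, each of these has the form $[l,\cdot\,]$ with $l\in\uu(\cH)$, and $l$ is unique modulo $i\R1$. By Kaplansky's density theorem, the norm of this derivation is $2\dist(l,i\R1)$. This gives $\psi$.

For $b\in\uu(B)$ and $\theta=\alpha^{-1}(\Ad e^b)$, we have $\psi(\theta(x))=e^{\pi(b)}\psi(x)e^{-\pi(b)}$. So the weak* closure of the range of $\psi$ is invariant under brackets with $\pi(\uu(B))$. As $\pi(\uu(B))$ is weak* dense in $\uu(\cH)$, this closure is a Lie ideal of $\pu(\cH)$. It is thus $0$ or $\pu(\cH)$.
\end{proof}

\section{From Lie algebras to C*-algebras}

To lift $\psi$ we use the same result on functional identities as \cite{ftr}. We need only the following special case, which is close to the work of Miers on factors \cite{miers}.

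\begin{theorem}[{\cite[Corollary 6.20]{bcm}}]\label{bcm}
Let $M$ be a unital C*-algebra and $\cH$ an infinite dimensional Hilbert space. For every surjective Lie ring homomorphism $\psi\colon\uu(M)\to\pu(\cH)$ there is a ring homomorphism $\phi\colon M\to\BB(\cH)$ such that $\phi(x)\equiv\psi(x)$ modulo $\C1$ for all $x\in\uu(M)$.
\end{theorem}

\emph{Note}: The general statement, reproduced as \cite[Theorem 2.3]{ftr}, is applied here to the full Lie rings of skew elements. Its hypotheses hold because $\BB(\cH)$ is prime, has extended centroid $\C$, and is not algebraic of bounded degree. The ring generated by $\uu(M)$ is $M$, since $i1\in\uu(M)$.

The maps in Corollary \ref{liehom} need not be surjective, but they become so on the bidual.

\begin{theorem}\label{lift}
Let $A$ be a C*-algebra, let $\dim\cH\geq3$, and let $\psi\colon\uu(A)\to\pu(\cH)$ be a bounded Lie algebra homomorphism with weak* dense range. Then there is a unique real $*$-homomorphism $\phi\colon A\to\BB(\cH)$ such that $\psi(x)=\phi(x)+i\R1$ for all $x\in\uu(A)$. Its range is irreducible.
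\end{theorem}
\begin{proof}
Any such $\phi$ has irreducible range, by density, and so is unique by Lemma \ref{unique}. To construct it, extend $\psi$ to a weak* continuous map on $\uu(A^{**})$, still called $\psi$. The brackets are separately weak* continuous, so the extension is a Lie homomorphism. Let $L$ be its kernel. Let $e$ be the largest central projection of $A^{**}$ with $\uu(A^{**}e)\subseteq L$, and put $M=A^{**}(1-e)$. It suffices to lift the restriction of $\psi$ to $\uu(M)$.

Let us show that $M$ is a factor and that $L\cap\uu(M)=i\R1$. If $p$ is a central projection of $M$, then the weak* closures of $\psi(\uu(Mp))$ and $\psi(\uu(M(1-p)))$ are commuting Lie ideals of $\pu(\cH)$. One of them is therefore zero, and $p\in\{0,1\}$ by the maximality of $e$. Next, let $I$ be the ideal of $A^{**}$ generated by $[L,L]$. By Lemma \ref{herstein}, $\psi(\uu(I))$ commutes with the range of $\psi$. As $\pu(\cH)$ has zero center, $\uu(I)\subseteq L$, and hence $I\subseteq A^{**}e$. So $L\cap\uu(M)$ is an abelian Lie ideal of $\uu(M)$, and it is central by \eqref{KS}. Conversely, central elements of $\uu(M)$ are mapped into the center of $\pu(\cH)$, so they lie in $L$.

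Let us show that $\psi(\uu(M))=\pu(\cH)$. Let $h\in M$ be selfadjoint, with finite spectrum of diameter $\Delta>0$. Let $p$ and $q$ be the spectral projections for its largest and smallest eigenvalues. As $M$ is a factor, there is a nonzero $y\in pMq$. The element $x=y-y^*$ satisfies $\psi(x)\neq0$ and $[ih,[ih,x]]=-\Delta^2x$. Applying $\psi$ and taking norms, we get $\Delta^2\leq4\|\psi(ih)\|^2$, that is,
\[
\dist(ih,i\R1)\leq\|\psi(ih)\| .
\]
By norm density, this holds for all selfadjoint $h\in M$. So the weak* continuous map $\psi|_{\uu(M)}$ has norm closed range. By the closed range theorem, its range is weak* closed, and hence is all of $\pu(\cH)$.

Suppose that $\dim\cH=n<\infty$. Counting dimensions, we get $M\cong M_n(\C)$, and $\psi$ induces an automorphism of $\su(n)$. Such an automorphism has the form $x\mapsto uxu^*$ or $x\mapsto u\bar xu^*$ with $u$ unitary (see \cite[Proposition D.40]{fulton-harris}). The same formula defines $\phi$.

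Suppose that $\cH$ is infinite dimensional, and let $\phi\colon M\to\BB(\cH)$ be the ring homomorphism from Theorem \ref{bcm}. The commutant of its range is $\C1$, so $\phi$ maps scalars to scalars. If $t\in\R$ and $\psi(x)\neq0$, then $\phi(t1)\phi(x)=\phi(tx)\equiv t\phi(x)$ modulo $\C1$, which gives $\phi(t1)=t1$. Thus $\phi(i1)=\pm i1$, and $\phi$ is a unital algebra homomorphism that is linear or conjugate linear. For $x\in\uu(M)$, it follows that the spectrum of $\phi(x)$ lies in $i\R$. Since $\phi(x)$ is a skewadjoint operator plus a scalar, it is skewadjoint. Hence $\phi$ preserves adjoints.
\end{proof}

\begin{corollary}\label{family}
Let $A$, $B$ and $\alpha\colon G\to H$ be as in Theorem \ref{idealthm}. Let $X_0$ be the class of irreducible representations $\pi\colon B\to\BB(\cH_\pi)$ for which there is a real $*$-homomorphism $\phi_\pi\colon A\to\BB(\cH_\pi)$, with irreducible range, such that
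\begin{equation}\label{implement}
\pi\circ\alpha(\Ad u)=\Ad\phi_\pi(u)\circ\pi\qquad\text{for all }u\in\U_0(A).
\end{equation}
Then $\bigcap_{\pi\in X_0}\ker\pi=0$. For $\pi\in X_0$ the map $\phi_\pi$ is unique, the class $X_0$ is closed under composition with elements of $H$, and
\begin{equation}\label{covariance}
\phi_{\pi\circ\alpha(\theta)}=\phi_\pi\circ\theta,\qquad \phi_{\pi\circ\Ad v}=\Ad\pi(v)\circ\phi_\pi
\end{equation}
for all $\theta\in G$ and $v\in\U_0(B)$.
\end{corollary}
\begin{proof}
Equation \eqref{implement} determines $\phi_\pi$ on $\uu(A)$ modulo scalars, so uniqueness follows from Lemma \ref{unique}. The right sides in \eqref{covariance} satisfy \eqref{implement} for the representations $\pi\circ\alpha(\theta)$ and $\pi\circ\Ad v$, respectively. This proves the last two assertions.

Let $K=\bigcap_{\pi\in X_0}\ker\pi$. By Corollary \ref{liehom} and Theorem \ref{lift}, each $\pi\in X$ either lies in $X_0$ or satisfies $\pi\circ\alpha(\Ad u)=\pi$ for all $u\in\U_0(A)$. In both cases, $\pi$ vanishes on $\alpha(\Ad u)(b)-b$ for $b\in K$. By Theorem \ref{continuity}, $\alpha(\Inn_0(A))$ fixes $K$ pointwise. Therefore $\alpha^{-1}(\Ad\U_0(K))$ commutes with $\Inn_0(A)$. It is trivial by (a), and $K=0$ by (b).
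\end{proof}

The last ingredient is a nonunital, topological version of \cite[Lemma 2.4]{ftr}.

\begin{lemma}\label{generate}
If the C*-algebra $J$ has no small representations, then the closed real algebra generated by $S=[\uu(J),\uu(J)]$ is $J$.
\end{lemma}
\begin{proof}
Call this algebra $E$. It is closed under adjoints and invariant under $\Inn_0(J)$. So $L=\{ih:h=h^*\in E\}$ is a closed Lie ideal of $\uu(J)$. Let $\pi$ be an irreducible representation of $J$. By Kadison's transitivity theorem, there is $s\in S$ such that $\pi(s)$ has the eigenvalues $i$, $-i$ and $0$. Then neither $\pi(s)$ nor $\pi(is^2)$ is a scalar, and $is^2\in L$. By Lemma \ref{herstein} (ii), each of $[L,L]$ and $[S,S]$ generates $J$ as an ideal, and $S\subseteq L$. The last inclusion gives $iS\subseteq E$. So $E$ is a complex subalgebra with $[E,J]\subseteq E$. By Lemma \ref{herstein} (i), it contains the ideal generated by $[S,S]$.
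\end{proof}

We are ready to prove the results announced in the introduction.

\begin{proof}[Proof of Theorem \ref{idealthm}]
Using Corollary \ref{family}, choose a set $P\subseteq X_0$ that separates the points of $B$ and is closed under composition with elements of $H$. Regard $B$ as a subalgebra of $\cM=\prod_{\pi\in P}\BB(\cH_\pi)$, and define
\[
\Phi\colon A\to\cM,\qquad \Phi(a)=(\phi_\pi(a))_{\pi\in P}.
\]
By Lemma \ref{unique}, $\Phi(ia)=j\Phi(a)$ for a central element $j\in\cM$ with coordinates $\pm i$. By \eqref{implement},
\begin{equation}\label{normalize1}
\Phi(u)b\Phi(u)^*=\alpha(\Ad u)(b)\qquad(u\in\U_0(A),\ b\in B).
\end{equation}
In particular, $\Ad\U_0(\ker\Phi)$ is trivial, so $\Phi$ is injective by (b). It is thus isometric, and $A'=\Phi(A)$ is a closed real $*$-subalgebra of $\cM$. We regard $A'$ as a copy of $A$, with complex structure given by $j$.

The group $H$ acts on $\cM$ by $(h\cdot m)_\pi=m_{\pi\circ h}$, and this extends its action on $B$. From \eqref{covariance} we get, for $a\in A$, $\theta\in G$ and $v\in\U_0(B)$,
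\begin{equation}\label{normalize2}
\alpha(\theta)\cdot\Phi(a)=\Phi(\theta(a)),\qquad v\Phi(a)v^*=\Phi\big(\alpha^{-1}(\Ad v)(a)\big).
\end{equation}
By \eqref{normalize1} and \eqref{normalize2}, each of the groups $\U_0(A')$ and $\U_0(B)$ normalizes both $A'$ and $B$. Differentiating, we see that $L=\uu(A')\cap\uu(B)$ is a closed Lie ideal of both $\uu(A')$ and $\uu(B)$, and that
\begin{equation}\label{bracket}
[\uu(A'),\uu(B)]\subseteq L .
\end{equation}

Let $J$ be the ideal of $B$ generated by $[L,L]$. By Lemma \ref{herstein}, $[\uu(J),\uu(J)]\subseteq L$, and so $J\subseteq A'\cap B$ by Lemma \ref{generate}. Then $\uu(J)\subseteq L$. A second use of Lemma \ref{generate} shows that $J$ is the closed real algebra generated by $[L,L]$. The same reasoning applies to the ideal of $A'$ generated by $[L,L]$. Hence $J$ is an ideal of both $B$ and $A'$. It is $H$-invariant, since $H$ preserves $A'$ and $B$.

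Let $\pi\in P$. If $\pi(L)$ consisted of scalars, then \eqref{bracket} and \eqref{KS} would show that $\phi_\pi(\uu(A))$ commutes with $\pi(B)$. This is impossible, as both maps have irreducible range. So $\pi(J)\neq0$ by Lemma \ref{herstein}. It follows that $J$ acts nondegenerately on $\bigoplus_{\pi\in P}\cH_\pi$, and thus is essential in both $A'$ and $B$. By \eqref{normalize2}, the ideal $I=\Phi^{-1}(J)$ and the map $\phi=\Phi|_I$ have the required properties.
\end{proof}

For the separable case, we build automorphisms out of a quasicentral approximate unit. This is in the spirit of the constructions of outer derivations in \cite{akemann-pedersen}.

\begin{proof}[Proof of Theorem \ref{septhm}]
Let $\alpha\colon\Aut(A)\to\Aut(B)$ be a group isomorphism, and keep the notation of the previous proof. Our goal is to show that $B=J=A'$. The multiplier algebra $M(J)$ is the idealizer of $J$ in $\cM$, and it contains $A'$ and $B$.

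We first check that
\begin{equation}\label{commutemod}
[A',B]\subseteq J .
\end{equation}
Let $x\in\uu(A')$ and $b\in\uu(B)$. Then $[x,b]\in L$. By Lemma \ref{herstein} (ii), the image of $L$ in $B/J$ is central, so $[[x,b],b]\in J$. Applying \eqref{KS} in $M(J)/J$, we get $[x,b]\in J$. This gives \eqref{commutemod}, since $J$ is closed under multiplication by $i$ and by $j$.

Suppose that $J\neq B$. Then $B/J$ is not commutative, so there are $s,s'\in\uu(B)$ such that $c=[s,s']$ satisfies $\delta:=\dist(c,J)>0$. Let $C\subseteq M(J)$ be the separable C*-algebra generated by $A'$ and $B$. Choose a quasicentral approximate unit $(e_n)$ of $J$ such that $e_{n+1}e_n=e_n$, and such that $\sum_n\|[e_n,c']\|<\infty$ for all $c'$ in a dense subset of $C$. We have $\|(1-e_n)c\|\geq\delta$, and $(e_m-e_n)c\to(1-e_n)c$ strongly as $m\to\infty$. After passing to a subsequence, we may therefore assume that $\|(e_{n+1}-e_n)c\|\geq\delta/2$ for all $n$.

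The positive contractions $f_n=e_{2n+1}-e_{2n}$ are pairwise orthogonal, and $f_ne_m=0$ for $m<2n$. For $S\subseteq\N$, the series $z_S=\sum_{n\in S}f_n$ converges strictly in $M(J)$. The summability condition gives $[z_S,C]\subseteq J$. Put
\[
y=\tfrac12(z_Ss+sz_S)\in\uu(M(J)).
\]
By \eqref{commutemod}, $[y,A']\subseteq J\subseteq A'$. So $\Ad e^{ty}$ restricts to an automorphism of $A'$ for each $t\in\R$, and this automorphism commutes with multiplication by the central element $j$. Let $\theta_t\in\Aut(A)$ correspond to it under $\Phi$. By Theorem \ref{idealthm}, $\alpha(\theta_t)$ agrees with $\Ad e^{ty}$ on $J$. As $J$ acts nondegenerately, they agree on $B$. Hence $\Ad e^{ty}$ preserves $B$, and differentiation gives $[y,s']\in B$. Since $[y,s']\equiv z_Sc$ modulo $J$, we conclude that
\[
z_Sc\in B\qquad\text{for all }S\subseteq\N .
\]
Let $S,T\subseteq\N$ have infinite symmetric difference. Given $m$, choose $n>m$ in this difference. Since $(z_S-z_T)^2\geq f_n^2$, we get
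\[
\|(z_S-z_T)c\|\geq\|f_nc\|\geq\delta/2 .
\]
There are uncountably many subsets of $\N$ with pairwise infinite symmetric differences. This contradicts the separability of $B$. So $J=B$. The roles of $A'$ and $B$ in this argument are symmetric, and using $\alpha^{-1}$ we get $J=A'$.

Thus $\phi=\Phi$ is a real $*$-isomorphism from $A$ onto $B$, with $\alpha(\theta)=\phi\theta\phi^{-1}$. It is unique by (a). This proves the last assertion of the theorem.

(i) implies (iii): Extend $\phi$ to the multiplier algebras. The element $\phi(i1)$ is a central skewadjoint unitary, so it equals $i(2p-1)$ for a central projection $p\in M(B)$. Put $B_1=pB$, $B_2=(1-p)B$ and $A_k=\phi^{-1}(B_k)$. Then
\[
A_1=\{a:\phi(ia)=i\phi(a)\},\qquad A_2=\{a:\phi(ia)=-i\phi(a)\}.
\]
These ideals are invariant under every $\theta\in\Aut(A)$, because $\phi\theta=\alpha(\theta)\phi$ and $\alpha(\theta)$ is complex linear. As $\alpha$ is onto, $B_1$ and $B_2$ are invariant under $\Aut(B)$. The map $\phi$ is an isomorphism from $A_1$ to $B_1$, and $a\mapsto\phi(a)^*$ is an isomorphism from $A_2$ to $B_2^{\op}$.

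(iii) implies (ii): We have isomorphisms of topological groups
\[
\Aut(A)\cong\Aut(A_1)\times\Aut(A_2)\cong\Aut(B_1)\times\Aut(B_2^{\op})\cong\Aut(B).
\]

That (ii) implies (i) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simplecor}]
Separability was used above only to obtain a real $*$-isomorphism $A\to B$ implementing $\alpha$. If $A$ and $B$ are simple, then Theorem \ref{idealthm} provides one directly. Suppose that they are von Neumann algebras. The essential ideal $I$ is weak* dense in $A$, so $A\subseteq M(I)\subseteq I''=A$. Likewise $M(J)=B$. Hence $\phi$ extends to a real $*$-isomorphism from $A$ to $B$. The extension implements $\alpha$, since an automorphism that preserves an essential ideal is determined by its restriction to that ideal.

A simple C*-algebra or a factor of dimension greater than 4 has no small representations, and it is not a direct sum of two nonzero ideals. This gives (i). It also shows that every real $*$-automorphism of $A$ is linear or conjugate linear, and therefore normalizes $\Aut(A)$. So conjugation is an isomorphism from the group of real $*$-automorphisms of $A$ onto $\Aut(\Aut(A))$. In the former group, $\Aut(A)$ has index 2 if $A\cong A^{\op}$, and index 1 otherwise. This proves (ii).
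\end{proof}

\begin{thebibliography}{BCM07}

\bibitem[Aie26]{aiello}
V. Aiello, \emph{The abstract automorphism group of the Cuntz algebra $\mathcal O_n$ remembers $n$}, arXiv:2612.00200 (2026).

\bibitem[AP79]{akemann-pedersen}
C. A. Akemann and G. K. Pedersen, \emph{Central sequences and inner derivations of separable C*-algebras}, Amer. J. Math. \textbf{101} (1979), 1047--1061.

\bibitem[ABG12]{abg}
A. Al-Rawashdeh, A. Booth, and T. Giordano, \emph{Unitary groups as a complete invariant}, J. Funct. Anal. \textbf{262} (2012), 4711--4730.

\bibitem[BCM07]{bcm}
M. Bre\v{s}ar, M. A. Chebotar, and W. S. Martindale III, \emph{Functional identities}, Frontiers in Mathematics, Birkh\"auser, Basel, 2007.

\bibitem[BKS08]{bks}
M. Bre\v{s}ar, E. Kissin, and V. S. Shulman, \emph{Lie ideals: from pure algebra to C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 73--121.

\bibitem[CR23]{chand-robert}
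A. Chand and L. Robert, \emph{Simplicity, bounded normal generation, and automatic continuity of groups of unitaries}, Adv. Math. \textbf{415} (2023), Paper No. 108894.

\bibitem[Dye55]{dye}
H. A. Dye, \emph{On the geometry of projections in certain operator algebras}, Ann. of Math. (2) \textbf{61} (1955), 73--89.

\bibitem[Fil82]{filipkiewicz}
R. P. Filipkiewicz, \emph{Isomorphisms between diffeomorphism groups}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 159--171.

\bibitem[FTR23]{ftr}
L. Fogang Takoutsing and L. Robert, \emph{Distinguishing C*-algebras by their unitary groups}, arXiv preprint (June 2023).

\bibitem[FH91]{fulton-harris}
W. Fulton and J. Harris, \emph{Representation theory}, Graduate Texts in Mathematics, vol. 129, Springer, New York, 1991.

\bibitem[GS16]{gs}
T. Giordano and A. Sierakowski, \emph{The general linear group as a complete invariant for C*-algebras}, J. Operator Theory \textbf{76} (2016), 249--269.

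\bibitem[Her69]{herstein}
I. N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, Chicago, 1969.

\bibitem[Kle57]{kleinecke}
D. C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

\bibitem[Mie70]{miers}
C. R. Miers, \emph{Lie isomorphisms of factors}, Trans. Amer. Math. Soc. \textbf{147} (1970), 55--63.

\bibitem[Nee04]{neeb}
K.-H. Neeb, \emph{Infinite-dimensional groups and their representations}, Lie theory, Progr. Math., vol. 228, Birkh\"auser, Boston, 2004, pp. 213--328.

\bibitem[Ped79]{pedersen}
G. K. Pedersen, \emph{C*-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem[Phi04]{phillips}
N. C. Phillips, \emph{A simple separable C*-algebra not isomorphic to its opposite algebra}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2997--3005.

\bibitem[Rob19]{robertnormal}
L. Robert, \emph{Normal subgroups of invertibles and of unitaries in a C*-algebra}, J. Reine Angew. Math. \textbf{756} (2019), 285--319.

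\bibitem[Rub89]{rubin}
M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem[vdW33]{vdw}
B. L. van der Waerden, \emph{Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen}, Math. Z. \textbf{36} (1933), 780--786.

\bibitem[Whi63]{whittaker}
J. V. Whittaker, \emph{On isomorphic groups and homeomorphic spaces}, Ann. of Math. (2) \textbf{78} (1963), 74--91.

\end{thebibliography}
\end{document}
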